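\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}}
\begin{document}
\title{Vibrations and Relaxations in Soft Sphere Glasses: Exact Sum Rules for the Structure Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At the boson peak, constant frequency scans of the dynamic structure factor of a glass oscillate in phase with the static structure factor. We derive an exact law for this effect, valid for every eigenmode of every configuration of identical atoms with pair forces. The contrast of a scan, its oscillation weighted with the potential and taken relative to the static one, equals $(\Omega^2-\omega^2)/\omega_{\rm E}^2$. Here $\omega_{\rm E}$ is the mean Einstein frequency and $\Omega$ that of the moving atoms. Wherever the spectrum is cut, the modes below the cut are on average in phase and those above it in anti-phase. For relaxations the law holds to all orders in the jump length. The contrast then measures the energy saved by jumping collectively. Two further sum rules give the density of states and the transverse weight of the vibrations exactly, from longitudinal scattering alone. For data limited to $q\le Q$ the density of states is obtained with a relative error of order $(Qa)^7e^{-Qa}$, where $a$ is the shortest interatomic distance. No weighted average has a better exponential rate.
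\end{abstract}
\maketitle

\section{Introduction}

Much of what experiment tells about the shape of atomic vibrations in glasses comes from the wave number dependence of coherent inelastic scattering. Interest has concentrated on the boson peak (BP), the maximum of $Z(\omega)/\omega^2$, where $Z(\omega)$ is the density of states (DOS). It has been attributed, among other things, to interacting quasi-localized vibrations \cite{gps}, to fluctuating elastic constants \cite{schirmacher} and to string-like defects \cite{hu}. To decide between such pictures one has to know which features of the scattering are specific to a model and which are common to all harmonic solids.

Schober \cite{schober} calculated the structure factors of a soft sphere glass with a $1/r^6$ potential. He found the BP vibrations to be mainly transverse, as was later seen in other glasses \cite{shintani}. At high $q$ his constant-$\omega$ scans were in phase with the static structure factor $S(q)$ near the BP and in anti-phase at the top of the spectrum. The localized cores of the soft modes and the local relaxations also followed $S(q)$. He ascribed this to the collective motion of chains of atoms.

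The BP has since been identified in many materials with a flat band in the $(q,\omega)$ plane whose intensity is correlated with $S(q)$ \cite{hu,mahajan,mizuno}. For long sound waves such a correlation was derived by Carpenter and Pelizzari \cite{carpenter}, and it is often used to estimate the share of sound-like motion \cite{buchenau,fabiani}. Their argument does not cover over-damped or localized modes. The recent theory of Baggioli and Cui \cite{baggioli} reproduces the correlation by postulating a coupling proportional to $S(q)$. The relative phase of neighbouring atoms has also been studied through the phase quotient \cite{bell}, the dynamic pair distribution function \cite{mcqueeney} and surveys of simulated glasses \cite{rasmussen}.

Even the DOS is usually extracted from coherent scattering only approximately. The incoherent approximation \cite{bredov} averages over a range of $q$. In a test for cold neutrons its errors were about 5\% for low moments and 50\% near van Hove singularities \cite{breuer}. Mizuno and Minamitani \cite{mizuno} found that it works well for their model glasses. They also integrated the longitudinal and transverse spectra over the Debye sphere. This separates the two polarizations, but it needs the transverse spectrum as input and shows noticeable deviations for silica.

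The aim of this paper is to replace these empirical and approximate relations by exact ones. The familiar sum rules \cite{degennes} integrate over $\omega$ at fixed $q$, so that the BP contributes little to them. Ours integrate over $q$ and hold for each mode separately. The main results are Eqs.~(\ref{law}), (\ref{sign}) and (\ref{rel}) for the relation to $S(q)$, and Eqs.~(\ref{dos}), (\ref{finite}) and (\ref{transverse}) for the DOS and the polarization. The idea of choosing a weight whose transform lies inside the excluded volume is known from the normalization of diffraction data \cite{krogh} and from Ingham's inequalities \cite{ingham}. To our knowledge the resulting rules for one-phonon scattering are new. All results are analytic.

\section{Details of the calculation}

We consider $N$ atoms of unit mass in a cell of volume $V=N/\rho$, repeated periodically. The positions ${\bf R}_n$ are arbitrary, except that all distances $R_{mn}=|{\bf R}_m-{\bf R}_n|$ are at least $a>0$. In double sums $m$ runs over the cell and $n$ over all atoms. A prime excludes $n=m$.

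The pair potential $u(r)$ is smooth for $r>0$, and its $j$th derivative decays as $O(r^{-\nu-j})$ for some $\nu>3$. The main example is $u=r^{-6}$. For the vibrations the truncated potential of Ref.~\cite{schober} is included if no pair lies exactly at the cutoff, since it can then be smoothed there. The force constant matrix $H$ has the blocks
\begin{equation}
H_{mn}=-\nabla\nabla u({\bf R}_{mn})\quad(m\ne n),\qquad
H_{mm}=D_m=\sum_{n\ne m}\nabla\nabla u({\bf R}_{mn}).
\label{hessian}
\end{equation}
The eigenvalues of $D_m$ are the squared Einstein frequencies of atom $m$, at which it vibrates when all other atoms are clamped. We write $D$ for the block diagonal matrix of the $D_m$ and $\omega_{\rm E}^2=\sum_m\tr D_m/3N$ for its mean eigenvalue. We assume $\omega_{\rm E}^2>0$, which is automatic for soft spheres. Stability is not needed. If $H$ has negative eigenvalues, integrals over the spectrum are understood to include them.

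A displacement field with Bloch vector ${\bf k}$ is normalized by $\sum_m|{\bf e}_m|^2=1$ and has the transform $\tilde{\bf e}({\bf p})=\sum_m{\bf e}_m\exp(-i{\bf p}\cdot{\bf R}_m)$. We define its scan as
\begin{equation}
F_e(q)=\frac{6\pi^2}{Vq^2}\sum_{{\bf p}\ne0}
|\hat{\bf p}\cdot\tilde{\bf e}({\bf p})|^2\,\delta(q-p),
\label{scan}
\end{equation}
where ${\bf p}-{\bf k}$ runs over the reciprocal lattice of the cell. The transverse scan $F_e^{\rm tr}$ is defined in the same way with $\frac12|\hat{\bf p}\times\tilde{\bf e}|^2$. Incoherent scattering corresponds to $F=1$. The mean scan of three orthogonal uniform translations is $S(q)$.

Summing over the eigenmodes $\sigma$ and averaging over ${\bf k}$ gives
\begin{equation}
Z(\omega)F(q,\omega)=\Big\langle\frac1{3N}\sum_\sigma
F_\sigma(q)\,\delta(\omega-\omega_\sigma)\Big\rangle_{\bf k}.
\end{equation}
This $F(q,\omega)$ is the quantity $S_{\rm FT}/q^2Z$ of Ref.~\cite{schober} and the oscillation function of Ref.~\cite{fabiani}. Apart from the Debye-Waller factor, the classical one-phonon intensity is $I(q,\omega)\propto Tq^2Z(\omega)F(q,\omega)/\omega^2$.

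All our rules follow from one formula. Let $j_l$ denote the spherical Bessel functions and put $s(y)=3j_1(y)/y$. Averaging over the directions of ${\bf q}$ gives
\begin{equation}
\kappa_q({\bf r})\equiv3\langle\hat{\bf q}\hat{\bf q}\,e^{i{\bf q}\cdot{\bf r}}\rangle
=-\frac{3}{q^2}\nabla\nabla j_0(qr)
=s(qr){\bf 1}+qr\,s'(qr)\,\hat{\bf r}\hat{\bf r}.
\label{kappa}
\end{equation}
With a weight $w(q)$ we therefore associate
\begin{equation}
\psi(r)=\int_0^\infty w(q)s(qr)\,dq,\qquad
K({\bf r})=\int_0^\infty w(q)\kappa_q({\bf r})\,dq
=\psi{\bf 1}+r\psi'\,\hat{\bf r}\hat{\bf r}.
\label{psi}
\end{equation}
The Fourier transform of $K$ is $6\pi^2w(p)\hat{\bf p}\hat{\bf p}/p^2$. Poisson's summation formula gives $\int wF_e\,dq=\sum_{mn}{\bf e}_m^*\cdot K({\bf R}_{mn}){\bf e}_n$. Since $K(0)={\bf 1}\int w\,dq$,
\begin{equation}
\int_0^\infty w(q)\,[F_e(q)-1]\,dq={\sum_{mn}}'{\bf e}_m^*\cdot K({\bf R}_{mn})\,{\bf e}_n .
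\label{pair}
\end{equation}
For $F_e^{\rm tr}$ one replaces $K$ by $\frac12({\bf 1}\tr K-K)$, whose norm does not exceed that of $K$.

Poisson's formula holds if a function and its transform are continuous and decay with a power higher than the third \cite{stein}. We use Eq.~(\ref{pair}) only for such kernels, and with $w=O(q^4)$ at small $q$, so that ${\bf p}=0$ does not contribute.

Suitable weights are found from the following observation. The function $s(qr)$ is the directional average of a plane wave in \emph{five} dimensions. Hence $\psi$ is the five-dimensional Fourier transform of an isotropic distribution with radial density $w$.

\section{Vibrations}

We begin with the DOS. Let $\psi(r)$ be the fractional overlap of two five-dimensional balls of diameter $a$ whose centres are a distance $r$ apart. The transform of one ball is proportional to $j_2(qa/2)/q^2$, so that $w\propto j_2^2(qa/2)$. The normalization follows from $\int_0^\infty j_l^2(y)\,dy=\pi/(4l+2)$. The kernel $K$ is continuous and vanishes for $r\ge a$, and its transform is $O(p^{-4})$. The right side of Eq.~(\ref{pair}) is thus zero, and
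\begin{equation}
\frac{5a}{\pi}\int_0^\infty j_2^2(qa/2)\,F_e(q)\,dq=1
\label{dos}
\end{equation}
for every mode. \emph{With this weight the incoherent approximation is exact}: integrating the measured product $Z(\omega)F(q,\omega)$ returns $Z(\omega)$. The weight has its maximum at $q\approx6.7/a$, in the region of the first diffraction peak of a dense packing.

Real data cover a finite range of $q$. For every $Q>0$ and $q_0\ge0$ there is a normalized weight $w\ge0$, vanishing for $|q-q_0|>Q$, such that for every configuration and mode
\begin{equation}
\Big|\int wF_e\,dq-1\Big|\le\varepsilon(Qa)\,\min\Big(1,\frac{6}{q_0a}\Big),\qquad
\varepsilon(x)=\frac{64\,(x^2+26)^2(x^2+37)}{10395\;i_4(x)} .
\label{finite}
\end{equation}
The same holds for $F_e^{\rm tr}$. Here $i_4(x)\sim e^x/2x$ is the modified spherical Bessel function, so that $\varepsilon=O(x^7e^{-x})$. For $x=20$, 25 and 30, $\varepsilon$ is below $0.07$, $2\cdot10^{-3}$ and $4\cdot10^{-5}$.

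To prove this for $q_0=0$ we take a generalized Kaiser-Bessel window \cite{lewitt},
\begin{equation}
w_0(q)\propto q^4(Q^2-q^2)\,I_2\big(a\sqrt{Q^2-q^2}\big),\qquad 0\le q\le Q .
\end{equation}
Sonine's second finite integral \cite{watson} states that, with $z^2=X^2+Y^2$,
\[
\int_0^{\pi/2}J_{3/2}(X\sin\alpha)J_2(Y\cos\alpha)\sin^{5/2}\!\alpha\,\cos^3\!\alpha\,d\alpha
=X^{3/2}Y^2z^{-9/2}J_{9/2}(z).
\]
Put $x=Qa$, $X=Qr$, $Y=ix$ and $q=Q\sin\alpha$. With $b(z)=945j_4(z)/z^4$ and $c(z)=10395j_5(z)/z^5$ we obtain
\begin{equation}
\psi_0(r)=\frac{b(z)}{b(ix)},\qquad
r\psi_0'(r)=-\frac{(z^2+x^2)\,c(z)}{11\,b(ix)},\qquad z^2=Q^2(r^2-a^2).
\label{psi0}
\end{equation}
For $r\ge a$, $z$ is real and $|b|,|c|\le1$. The quantity $z^2(j_l^2+y_l^2)$ is a polynomial in $z^{-2}$. Its coefficients are $1,10,135,1575,11025$ for $l=4$ and $1,15,315,6300,99225,893025$ for $l=5$ \cite{watson}. Evaluation at $z=5$ gives $|zj_4|\le1.33$ and $|zj_5|\le1.69$ for $z\ge5$. Therefore
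\[
|b|\le\min(1,26^2/z^4),\qquad |c|\le\min(1,26^3/z^6).
\]
It follows that $(z^2+x^2)^2|b|\le(x^2+26)^2$ and $(z^2+x^2)^3|c|\le(x^2+26)^3$. With $b(ix)=945\,i_4(x)/x^4$ we arrive at
\begin{equation}
|\psi_0|+r|\psi_0'|\le\frac{\varepsilon(x)}{64}\Big(\frac ar\Big)^4,\qquad r\ge a .
\label{envelope}
\end{equation}
By comparison of volumes an atom has at most $(2t+1)^3-1$ neighbours within a distance $ta$. Hence
\[
\sum_{n\ne m}(a/R_{mn})^4\le\int_1^\infty4t^{-5}\,[(2t+1)^3-1]\,dt=64 .
\]
Using $2|{\bf e}_m||{\bf e}_n|\le|{\bf e}_m|^2+|{\bf e}_n|^2$ in Eq.~(\ref{pair}) now gives the bound.

For $q_0>0$ we take $\psi=\psi_0(r)s(q_0r)$. In five dimensions this convolves the previous distribution with a spherical shell of radius $q_0$. The new weight is therefore non-negative, normalized and supported as required. The eigenvalues of $K$ are $\psi_0s$ and $3\psi_0j_1'+r\psi_0's$, with $s$ and $j_1'$ taken at $y=q_0r$. From $j_1(y)=\int_0^1t\sin(yt)\,dt$ one finds $|s|,|3j_1'|\le\min(1,6/y)$. This completes the proof of Eq.~(\ref{finite}).

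The exponential rate cannot be improved. Take any integrable weight on $[0,Q]$ with $\int w\,dq=1$, positive or not. For uncoupled pairs of atoms at distance $r$, the stretching mode has $F=1-3j_1'(qr)$. The error is $-h(r)$, with $h(r)=3\int w(q)j_1'(qr)\,dq$. Since $h$ is even, $h(\sqrt{a^2+\zeta^2})$ is an entire function of $\zeta$ of exponential type at most $Q$. Such a function, if bounded by $M$ on the real axis, is bounded by $Me^{Q|{\rm Im}\,\zeta|}$ everywhere \cite{boas}. At $\zeta=ia$ it equals $h(0)=1$. Therefore $\sup_{r\ge a}|h(r)|\ge e^{-Qa}$.

According to Eq.~(\ref{finite}), the average of $I(q,\omega)/q^2$ over a sufficiently wide window is proportional to $Z(\omega)/\omega^2$, wherever the window is placed. For a window of any fixed width the same is true at large $q_0$. At this resolution a flat band at the BP frequency is present in every harmonic solid with a BP, whatever its origin.

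The equation of motion has not been used so far. Equations~(\ref{dos}) and (\ref{finite}) hold for arbitrary force constants. They also hold for several atomic species if ${\bf e}_n$ is multiplied by the scattering length, divided by the square root of the mass and normalized again. They then give the scattering-weighted DOS.

\subsection{Brillouin regime}

The integral over the Debye sphere also has an exact counterpart. The combination $(F_e+2F_e^{\rm tr})/3$ has the scalar kernel $J(r)=\int w(q)j_0(qr)\,dq$. For
\begin{equation}
w_1(q)=\frac{3a}{\pi}\,j_1^2(qa/2)
\end{equation}
this kernel is the fractional overlap of two ordinary balls of diameter $a$. Poisson's formula for $J$ gives $\int w_1(F_e+2F_e^{\rm tr})\,dq=3$. For ${\bf k}=0$ we assume here that the centre of mass is at rest, so that the term ${\bf p}=0$ vanishes. Together with Eq.~(\ref{dos}) we get
\begin{equation}
2\int_0^\infty j_1^2(qa/2)\,F_e^{\rm tr}(q)\,dq
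=\int_0^\infty\big[5j_2^2(qa/2)-j_1^2(qa/2)\big]F_e(q)\,dq .
\label{transverse}
\end{equation}
The transverse structure factor is not seen directly in scattering. Nevertheless, \emph{this integral over it is determined at each frequency by the longitudinal one}. At small $q$ the weight is proportional to $q^2$, so that the acoustic branches are counted as in the Debye model.

A convenient measure of the polarization is
\begin{equation}
\ell_e=\frac13+\frac1{3\eta}\int w_1(F_e-1)\,dq
=\frac13+\frac2{9\eta}\int w_1(F_e-F_e^{\rm tr})\,dq,\qquad
\eta=\frac{\pi\rho a^3}{6}.
\label{ell}
\end{equation}
Unlike the integral over the Debye sphere it contains no arbitrary cutoff, because its value is unchanged if $a$ is replaced by any smaller length. To see this, note that $\tr K=(r^3\psi)'/r^2=3J$ and $\int J\,d^3r=\pi a^3/6$. The longitudinal kernel of $w_1$ is therefore dipolar outside the core,
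\begin{equation}
K({\bf r})=(a/2r)^3\,({\bf 1}-3\hat{\bf r}\hat{\bf r}),\qquad r\ge a .
\label{dipole}
\end{equation}
Moreover $w_1/\eta=q^2/2\pi^2\rho+O(q^4)$. The difference of two such weights $w_1/\eta$ is thus $O(q^4)$, and its kernel vanishes at all interatomic distances. By Eq.~(\ref{pair}) it contributes nothing.

For a plane wave with unit polarization ${\bf t}$ and $k\to0$, the term ${\bf p}={\bf k}$ contributes $(\hat{\bf k}\cdot{\bf t})^2$ to $\ell_e$. The other terms of $\int w_1F_e\,dq$, averaged over ${\bf t}$, tend to $\int w_1S\,dq=1-\eta$, again by Poisson's formula for $J$. They cancel the constants in Eq.~(\ref{ell}). Averaged over orientations, $\ell$ is therefore exactly 1 for long longitudinal waves and 0 for long transverse ones. For other modes it need not lie between these values.

By completeness the mean of $\ell$ over the spectrum is $1/3$, and \cite{degennes}
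\[
\int Z\omega^2F(q,\omega)\,d\omega=\frac1{3N}\sum_{mn}\tr[H_{mn}\kappa_q({\bf R}_{mn})].
\]
The sum converges absolutely. Integrating it with $w_1$ and using Eq.~(\ref{dipole}) we find
\begin{equation}
\int Z(\omega)\,\omega^2\Big[\ell(\omega)-\frac13\Big]d\omega
=\frac1{6\pi\rho N}{\sum_{mn}}'\Big[\frac{u''-u'/r}{r^3}\Big]_{r=R_{mn}} .
\end{equation}
Each term is positive for a repulsive inverse power. In every soft sphere glass the transverse weight is thus shifted to low frequencies. Its amount at the BP itself can be measured by Eq.~(\ref{ell}).

\subsection{Structure factor at high $q$-values}

We now compare the scans with $S(q)$. Let $\phi$ be any smooth radial function which equals $u$ for $r\ge a$, and let $\tilde\phi$ be its Fourier transform. We define the contrast of a scan by
\begin{equation}
A_e=\frac{\int W(q)\,[F_e(q)-1]\,dq}{\int W(q)\,[S(q)-1]\,dq},\qquad
W(q)=-\frac{q^4\tilde\phi(q)}{6\pi^2}.
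\label{contrast}
\end{equation}
If $F_e-1$ is a multiple of $S-1$, then $A_e$ is that multiple. In general the weight selects the oscillation due to the interacting neighbours. We call a scan in phase if $A_e>0$ and in anti-phase if $A_e<0$.

\emph{For every configuration and every displacement field}
\begin{equation}
A_e=\frac{\Omega_e^2-\omega_e^2}{\omega_{\rm E}^2},\qquad
\Omega_e^2=\sum_m{\bf e}_m^*\cdot D_m{\bf e}_m,\qquad
\omega_e^2=\sum_{mn}{\bf e}_m^*\cdot H_{mn}{\bf e}_n .
\label{law}
\end{equation}
Indeed, the kernel of $W$ has the transform $-{\bf p}{\bf p}\,\tilde\phi$. It is therefore $\nabla\nabla\phi$, which equals $-H_{mn}$ on every pair of atoms. The right side of Eq.~(\ref{pair}) becomes $\Omega_e^2-\omega_e^2$. For a uniform translation $\omega_e=0$, and averaging over three directions shows that the denominator in Eq.~(\ref{contrast}) is $\omega_{\rm E}^2$. The result does not depend on the choice of $\phi$ inside the core.

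For an eigenmode $\omega_e$ is the eigenfrequency. Equation~(\ref{law}) applies equally to the local and extended modes into which the eigenmodes were decomposed in Ref.~\cite{schober}. If all squared Einstein frequencies lie within $\omega_{\rm E}^2(1\pm\delta)$, then
\begin{equation}
\big|A_e-(1-\omega_e^2/\omega_{\rm E}^2)\big|\le\delta .
\label{delta}
\end{equation}
Every mode below the lowest Einstein frequency is in phase, and every mode above the highest one is in anti-phase. Neither the wavelength nor the spatial extent of the mode enters. This explains why the soft local modes were found to resemble sound waves. A mode can be soft although each moving atom sits in a stiff cage only if the cage moves along, and the contrast measures precisely this.

The change of phase occurs for any strength of disorder. \emph{Let $\omega_c>0$ be any frequency which has part of the spectrum above it and is not a $\delta$-peak of $Z$. Then}
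\begin{equation}
\int_{\omega<\omega_c}Z(\omega)A(\omega)\,d\omega
=-\int_{\omega>\omega_c}Z(\omega)A(\omega)\,d\omega>0 .
\label{sign}
\end{equation}
The proof is a form of Schur's majorization theorem \cite{bhatia}. Let $\tau$ be the trace of a Bloch matrix, divided by $3N$ and averaged over ${\bf k}$. The equality in Eq.~(\ref{sign}) is $\tau(D-H)=0$. Put $\mu=\omega_c^2$ and let $P$ project on the modes below the cut. With $t_+=\max(t,0)$, the left side of Eq.~(\ref{sign}) times $\omega_{\rm E}^2$ is
\begin{equation}
\tau[P(D-H)]=\tau[(\mu-H)_+]-\tau[P(\mu-D)]
\ge\tau[(\mu-H)_+]-\tau[(\mu-D)_+].
\label{schur}
\end{equation}
Evaluate the traces in a basis of eigenvectors $v$ of the blocks $D_m$. The ${\bf k}$-average of $v^*Hv$ is $v^*Dv$. Jensen's inequality gives $\langle v^*(\mu-H)_+v\rangle_{\bf k}\ge(\mu-v^*Dv)_+$, so that the right side of Eq.~(\ref{schur}) is non-negative.

Suppose it vanishes. Then the spectral weight of each $v$ lies entirely on one side of $\mu$, and $P$ is one and the same block diagonal projector for almost all ${\bf k}$. For a uniform translation $t$ we have $\|(1-P)t\|\le\|H({\bf k})t\|/\mu$, which tends to zero with ${\bf k}$. A block diagonal projector which preserves all translations is the identity. This was excluded, and Eq.~(\ref{sign}) follows.

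One can also bound the deviation of $A$ from a straight line in $\omega^2$. Define $\sigma_H^2=\tau[(H-\omega_{\rm E}^2)^2]$, $\sigma_D^2=\tau[(D-\omega_{\rm E}^2)^2]$ and $\theta=\sigma_D^2/\sigma_H^2$. From Eq.~(\ref{hessian}),
\[
(1-\theta)\sigma_H^2=\frac1{3N}{\sum_{mn}}'\big[u''^2+2(u'/r)^2\big]_{r=R_{mn}}>0 .
\]
Since $\sigma_H^2$ is the variance of $\omega^2$, the number $\theta$ is fixed by the DOS, the pair distribution and the potential. We claim that
\begin{equation}
\int Z(\omega)\Big[A(\omega)-(1-\theta)\Big(1-\frac{\omega^2}{\omega_{\rm E}^2}\Big)\Big]^2d\omega
\le\theta(1-\theta)\frac{\sigma_H^2}{\omega_{\rm E}^4}.
\label{line}
\end{equation}
For a single eigenmode the bracket, multiplied by $\omega_{\rm E}^2$, is the diagonal element of $B=D-\omega_{\rm E}^2-\theta(H-\omega_{\rm E}^2)$. The mean square of these elements is at most $\tau(B^2)$, and averaging over modes of equal frequency can only lower it. Because $\tau(DH)=\tau(D^2)$, we have $\tau(B^2)=\theta(1-\theta)\sigma_H^2$. This proves the claim. Since also $\tau(B)=\tau(BH)=0$, the line in Eq.~(\ref{line}) is the exact least squares line. It always falls, and it crosses zero at $\omega_{\rm E}$.

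As a rough illustration take $u=r^{-6}$, where $\omega_{\rm E}^2=(10/N)\sum'R_{mn}^{-8}$. The fcc lattice sum at $\rho=1$ gives the estimate $\omega_{\rm E}^2\approx51$. At the frequencies $0.6$, $3.8$, $8$ and $12$ scanned in Ref.~\cite{schober}, $1-\omega^2/\omega_{\rm E}^2$ is then $1.0$, $0.7$, $-0.3$ and $-1.8$. The scans were described there as in phase, mixed, out of phase but damped, and in anti-phase. A quantitative test would need the values of $\Omega_e$.

When the first neighbour shell is sharp, the contrast gives the scan itself at large $q$. Consider spheres of diameter $a$ at the jamming point, with unstressed springs of stiffness $\gamma$ at the contacts and $n_c$ contacts per atom. Then $\omega_{\rm E}^2=\gamma n_c/3$. Let $F_f$ and $A_f$ be averages over a smooth frequency window $f(\omega^2)\ge0$. We let $N\to\infty$, along a subsequence if necessary. We assume that $Z_f=\tau[f(H)]$ has a positive limit and that the distribution of the non-contact distances tends to a locally integrable density. In this limit
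\begin{equation}
F_f(q)-1=A_f\,n_c\frac{\sin qa}{qa}+o(1/q),\qquad q\to\infty .
\label{pointwise}
\end{equation}
The factor multiplying $A_f$ is the contact term of $S(q)-1$.

For the proof we write
\[
F_f(q)-1=\frac1{3NZ_f}{\sum_{mn}}'\tr[f(H)_{mn}\,\kappa_q({\bf R}_{mn})].
\]
A sphere has at most twelve contacts, so that $0\le H\le24\gamma$. On this interval $f$ can be approximated by polynomials of degree $j$ with error $O(j^{-4})$. Such a polynomial in $H$ has range $ja$. Hence $\|f(H)_{mn}\|\le CR_{mn}^{-4}$, uniformly in $N$. By Eq.~(\ref{kappa}), $\kappa_q=3\hat{\bf r}\hat{\bf r}\sin(qr)/qr+O((qr)^{-2})$, and the remainder sums to $O(q^{-2})$.

In the leading term the contacts give Eq.~(\ref{pointwise}), because Eq.~(\ref{law}) reads
\[
\omega_{\rm E}^2A_f=\frac{\gamma}{3NZ_f}\sum_{\rm contacts}\hat{\bf r}\cdot f(H)_{mn}\,\hat{\bf r}.
\]
The other pairs give $q^{-1}$ times the sine transform of a measure bounded by a constant times $r^{-5}$ times their distance distribution. In the limit this measure has an integrable density. Its transform tends to zero by the Riemann-Lebesgue lemma.

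Finally, the contrast too can be obtained from a finite range of $q$. For $u=r^{-6}$ there is a weight $W_Q$ on $[0,Q]$ with
\begin{equation}
\Big|\int_0^QW_Q\,(F_e-1)\,dq-(\Omega_e^2-\omega_e^2)\Big|
\le a^{-8}\,(4+x/2)^3\,\varepsilon(x),\qquad x=Qa .
\label{finiteA}
\end{equation}
At $x=30$ this is less than 1\% of the force constant $u''(a)$. To construct $W_Q$, let $T(r)=\sum_{j=0}^3t_jr^{2j}$ be the Taylor polynomial of $1/\psi_0$ and put
\begin{equation}
\psi=-6r^{-8}(1-T\psi_0),\qquad
W_Q(q)=\frac{2q^4}{9\pi}\int_0^\infty r^4\psi(r)s(qr)\,dr .
\end{equation}
The second formula is the inverse of Eq.~(\ref{psi}). The function $\psi$ is even, entire, of exponential type $Q$ and $O(r^{-7})$. By the Paley-Wiener theorem in five dimensions \cite{stein}, $W_Q/q^4$ vanishes for $q>Q$. It is continuous because $\psi$ is integrable there.

The exact kernel corresponds to $u'/r=-6r^{-8}$, so the error comes from $6r^{-8}T\psi_0$. As a function of $r^2$, $\psi_0$ has order $1/2$ and equals its product $\prod_i(1-r^2/r_i^2)$. All $r_i$ exceed $a$, since the zeros of $b$ are real. Logarithmic differentiation of Eq.~(\ref{psi0}) gives $\sum_ia^2/r_i^2=x\,i_5(x)/2i_4(x)\le\beta$, with $\beta=x/2$. The Taylor coefficients of $-\ln\psi_0$ are therefore non-negative and bounded by those of $-\beta\ln(1-r^2/a^2)$. Exponentiation gives
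\[
0\le t_ja^{2j}\le\beta(\beta+1)\cdots(\beta+j-1)/j! .
\]
For $r\ge a$ the norm of the error kernel is at most
\[
6a^{-8}\sum_{j=0}^3(7-2j)\,t_ja^{2j}\,\big(|\psi_0|+r|\psi_0'|\big).
\]
Six times the sum over $j$ is at most $\beta^3+12\beta^2+41\beta+42\le(\beta+4)^3$. Equation~(\ref{finiteA}) now follows from Eq.~(\ref{envelope}) as before.

\section{Relaxations}

In a relaxation the atoms jump from ${\bf R}_n$ to ${\bf R}'_n={\bf R}_n+{\boldsymbol\Delta}_n$. The total jump length is given by $\Delta^2=\sum_m\Delta_m^2$, and the energy per cell changes from $U$ to $U'$. Ref.~\cite{schober} used the structure factor to lowest order in ${\bf q}\cdot{\boldsymbol\Delta}_n$. At high $q$ this quantity is not small. We therefore keep the full change of the density,
\[
\delta\rho({\bf p})=\sum_m\big(e^{-i{\bf p}\cdot{\bf R}'_m}-e^{-i{\bf p}\cdot{\bf R}_m}\big),
\]
and define the scan and its incoherent part by
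\begin{equation}
F_{\rm rel}(q)=\frac{6\pi^2}{Vq^4\Delta^2}\sum_{{\bf p}\ne0}|\delta\rho({\bf p})|^2\delta(q-p),\qquad
F_{\rm inc}(q)=\frac{6}{q^2\Delta^2}\sum_m[1-j_0(q\Delta_m)] .
\end{equation}
For small jumps they reduce to Eq.~(\ref{scan}) with ${\bf k}=0$ and to unity.

Let $E_m=\sum_{n\ne m}[u(|{\bf R}'_m-{\bf R}_n|)-u(R_{mn})]$ be the energy needed for atom $m$ to make its jump alone. Let $E'_m$ be the corresponding energy for jumping back alone from the final state. We assume that no atom lands exactly on the former site of another, so that these energies are finite. \emph{To all orders in the jump lengths,}
\begin{equation}
A_{\rm rel}\equiv\frac1{\omega_{\rm E}^2}\int W(F_{\rm rel}-F_{\rm inc})\,dq
=\frac{2\big[\sum_mE_m-(U'-U)\big]}{\omega_{\rm E}^2\Delta^2}
=\frac{\sum_m(E_m+E'_m)}{\omega_{\rm E}^2\Delta^2}.
\label{rel}
\end{equation}
Here $a$ is chosen below all distances between positions of different atoms, initial or final.

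To derive this we apply Poisson's formula to $V^{-1}\sum_{\bf p}\tilde\phi(p)|\delta\rho({\bf p})|^2$. The terms $m=n$ give $2\sum_m[\phi(0)-\phi(\Delta_m)]$, which is the contribution of $F_{\rm inc}$. What remains is
\[
-\Delta^2\int W(F_{\rm rel}-F_{\rm inc})\,dq
={\sum_{mn}}'\big[u(R'_{mn})+u(R_{mn})-2u(|{\bf R}'_m-{\bf R}_n|)\big].
\]
The first two sums are $2U'$ and $2U$. The mixed sum $\sum'u(|{\bf R}'_m-{\bf R}_n|)$ equals both $2U+\sum_mE_m$ and $2U'+\sum_mE'_m$. This gives the two forms of Eq.~(\ref{rel}).

The contrast is thus the energy saved by jumping together instead of separately, in units of $\omega_{\rm E}^2\Delta^2/2$. It vanishes for the jump of a single atom in a large cell.

If both states are equilibria, the terms of $E_m$ and $E'_m$ linear in ${\boldsymbol\Delta}_m$ vanish. Taylor's formula gives
\[
E_m=\int_0^1(1-t)\,{\boldsymbol\Delta}_m\cdot D_m(t){\boldsymbol\Delta}_m\,dt,
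\]
where $D_m(t)$ is the Einstein matrix with atom $m$ alone displaced by $t{\boldsymbol\Delta}_m$, and likewise for $E'_m$. Hence $\omega_{\rm E}^2A_{\rm rel}$ is a weighted mean of the cage stiffnesses along the atomic jumps. This is Eq.~(\ref{law}) with $\omega_e=0$. If these stiffnesses are positive the relaxation is in phase. If they lie within $\omega_{\rm E}^2(1\pm\delta)$, then $|A_{\rm rel}-1|\le\delta$, whatever the number of atoms, their arrangement and the energy difference. This accounts for the similarity of relaxations and BP vibrations found in Ref.~\cite{schober}.

A large contrast therefore proves collective motion, but it is no evidence for chains. Consider equal unstressed springs $\gamma$, with $n_c$ of them per atom on average. Suppose each moving atom is bonded to at most $n_{\rm mov}$ other moving atoms. Equation~(\ref{law}) gives
\begin{equation}
A_e=\frac{3}{n_c}\sum_{\rm bonded}(\hat{\bf r}\cdot{\bf e}_m)^*(\hat{\bf r}\cdot{\bf e}_n)
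\le\frac{3n_{\rm mov}}{n_c},
\end{equation}
where the sum is over ordered pairs. For $n_c=12$ an isolated chain has $A\le1/2$, and a chain with simple side branches has $A\le3/4$. In this model a contrast near one requires the surroundings of a chain to move as well.

\section{Conclusions}

The relation between the dynamic and static structure factors seen in the soft sphere glass follows from an exact sum rule. For identical atoms with pair forces, the contrast of each mode is fixed by its frequency and by the Einstein frequencies of the atoms taking part. The low frequency part of the spectrum is on average in phase with $S(q)$ and the remainder in anti-phase, however strong the disorder. Relaxations behave as modes of zero frequency, to all orders in the jump length. No assumption on sound waves, chains or a special coupling is needed.

The excluded volume alone gives the DOS and an integral of the transverse spectrum from the longitudinal scattering. On a finite range of $q$ the error of the DOS decreases exponentially, at the best rate possible for a weighted average. The transverse character of the BP can thus be tested without access to the transverse spectrum.

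The vibrational results refer to harmonic one-phonon scattering, so that measured data must first be corrected for the Debye-Waller factor and for multiphonon terms. For a smooth pair distribution Eq.~(\ref{law}) fixes a weighted integral of the scan. We have derived the asymptotic form of the scan itself only for a sharp contact shell. The sum rules do not predict the position of the BP. They do make two properties of its modes measurable, the polarization $\ell(\omega)$ and the cage stiffness $\Omega^2(\omega)$, against which models of the BP can be tested.

\end{document}
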